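\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\kk{{\Bbbk}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\bu{{\mathbf u}}
\def\bX{{\mathbf X}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A short proof of the Han--Moon bound\\ for the Waring rank of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han and Moon showed that the real and the rational Waring ranks of
$X_0^{a_0}\cdots X_n^{a_n}$ ($a_i>0$) do not exceed
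$\frac12\{\prod(a_i+1)-\prod(a_i-1)\}$. We derive this bound from two short
observations. First, every Cartesian grid of size
$(a_0+1)\times\cdots\times(a_n+1)$ carries a Waring decomposition of the
monomial. Second, for a grid made of signed powers of $2$ and zeros, the bound
counts lines through the origin which cover the grid. Only the multinomial
theorem and the invertibility of a Vandermonde matrix are used. We close with
explicit coefficients and two examples.
\end{abstract}

\noindent\textbf{MSC codes.} 14N07, 14P99, 15A69

\tableofcontents

\section{Introduction}\label{intro}

The Waring rank of a form measures how many powers of linear forms are needed to
express it. Our subject is the upper bound of Han and Moon for the rank of a
monomial, and our aim is to prove it in a few lines.

Let $F\in\kk[X_0,\ldots,X_n]$ be homogeneous of degree $d$, where $\kk$ is a
field. An identity
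\begin{equation}\label{waring}
F=\lambda_1L_1^d+\cdots+\lambda_rL_r^d
\end{equation}
with scalars $\lambda_j$ and linear forms $L_j$, all defined over $\kk$, is a
\textit{Waring decomposition of $F$ over $\kk$}. The least possible length $r$
is the \textit{Waring rank} $\rank_\kk(F)$.

Over $\CC$, the rank of a general form is given by the Alexander--Hirschowitz
theorem \cite{AH}, and the rank of every monomial is known as well
\cite{CCG,BBT}; the book \cite{IK} describes the classical background. Much less
is known over $\RR$. The real rank of $X_0^{a_0}\cdots X_n^{a_n}$ with all
$a_i>0$ equals $a_0+a_1$ if $n=1$ \cite{BCG}, and it equals
$\frac12\prod_i(a_i+1)$ if some exponent is $1$ \cite{CKOV}. Han and Moon
\cite{HM1} found the following general bound, which is attained in both of these
cases.

\begin{theorem}[Han--Moon]\label{main_thm}
Let $a_0,\ldots,a_n$ be positive integers and let $\kk$ be a field of
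characteristic zero, for instance $\RR$ or $\QQ$. Then
$$\rank_\kk(X_0^{a_0}X_1^{a_1}\cdots X_n^{a_n})\le
\frac12\bigg\{\prod_{i=0}^n(a_i+1)-\prod_{i=0}^n(a_i-1)\bigg\}~.$$
\end{theorem}

We know of two earlier proofs, both by Han and Moon. The original one \cite{HM1}
rests on the Apolarity Lemma. It has to show that a certain ideal is the full
ideal of a set of points, and for this it computes an initial ideal by means of
subresultants. The second one \cite[section 2]{HM2} is elementary, and it is the
work closest to ours. There, an explicit identity for the monomial is verified
by a computation in five steps, proportional linear forms are merged, and the
remaining forms are counted support by support.

We keep the linear forms of \cite{HM1,HM2}, built from geometric progressions,
and the idea of merging proportional ones. Our contribution is to regard these
forms, before any merging, as the points of a single \textit{Cartesian product}.
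Then no special identity has to be found or verified, since by a standard
interpolation argument \textit{every} product of the right size carries a
decomposition. The final count also becomes immediate: the two products in
Theorem \ref{main_thm} are the sizes of a grid and of a subgrid. Remark
\ref{compare} gives a more detailed comparison.

Section \ref{sect_prelim} fixes the notation and proves the interpolation lemma.
In Section \ref{sect_main} we choose the grid, deduce Theorem \ref{main_thm},
and end with some remarks and examples. The proof does not rely on any of the
cited works.

\section{Preliminaries and notations}\label{sect_prelim}

Fix a field $\kk$ of characteristic zero and a sequence
$\ba=(a_0,\ldots,a_n)$ of positive integers, and put $d=a_0+\cdots+a_n$. For
$\bb\in\ZZ_{\ge0}^{n+1}$ with $|\bb|:=b_0+\cdots+b_n=d$, we write
$\bX^\bb=X_0^{b_0}\cdots X_n^{b_n}$ and
$\binom d\bb=\frac{d!}{b_0!\cdots b_n!}$. A point
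$\bu=(u_0,\ldots,u_n)\in\kk^{n+1}$ gives the linear form
$L_\bu=u_0X_0+\cdots+u_nX_n$. As usual, $0^0=1$.

\begin{lemma}\label{grid_lemma}
Let $A_0,\ldots,A_n$ be any subsets of $\kk$ with $|A_i|=a_i+1$. Then $\bX^\ba$
is a $\kk$-linear combination of the powers $L_\bu^d$ with
$\bu\in A_0\times\cdots\times A_n$.
\end{lemma}

\begin{proof}
For each $i$, the Vandermonde matrix $(v^b)_{0\le b\le a_i,\;v\in A_i}$ is
invertible. Hence there are weights $w_i(v)\in\kk$ such that
\begin{equation}\label{weights}
\sum_{v\in A_i}w_i(v)\,v^b=
\begin{cases}0&\text{if }0\le b<a_i,\\ 1&\text{if }b=a_i.\end{cases}
\end{equation}
By the multinomial theorem,
\begin{equation}\label{identity}
\sum_{\bu\in A_0\times\cdots\times A_n}w_0(u_0)\cdots w_n(u_n)\,L_\bu^d
=\sum_{|\bb|=d}\binom d\bb\bX^\bb
\prod_{i=0}^n\bigg(\sum_{v\in A_i}w_i(v)\,v^{b_i}\bigg)
=\binom d\ba\bX^\ba~.
\end{equation}
The last equality follows from (\ref{weights}), because every $\bb\ne\ba$ with
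$|\bb|=d$ has $b_i<a_i$ for some $i$. Now divide by $\binom d\ba\neq0$.
\end{proof}

\begin{remark}\label{credit}
Lemma \ref{grid_lemma} is not new. Identity (\ref{identity}) is the coefficient
formula of the Combinatorial Nullstellensatz \cite{Sch,Las,KP} for the
polynomial $\bu\mapsto L_\bu^d$, and the argument above is a standard proof of
that formula (see \cite{Kou} and \cite[appendix A]{Rot}). Particular grids have
also been used for monomials before: arithmetic progressions in
\cite{Kan,BBDKV}, roots of unity in \cite[section 2]{BBT}, and
$\{0,\pm1\}^{n+1}$ in \cite[proposition 3.6]{CKOV}. The last of these gives
Theorem \ref{main_thm} for $\ba=(2,\ldots,2)$.
\end{remark}

\section{Proof of the main result}\label{sect_main}

\subsection{The grid \texorpdfstring{$\Gamma_\ba$}{Gamma(a)}}

Points on the same line through the origin give proportional powers $L_\bu^d$.
So we look for a grid which is covered by few such lines.

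\begin{definition}\label{def_grid}
Let $\Gamma_\ba:=A_0\times\cdots\times A_n\subset\ZZ^{n+1}\subset\kk^{n+1}$,
where
$$A_i:=\begin{cases}
\{\pm1,\pm2,\pm4,\ldots,\pm2^{m-1}\}&\text{if }a_i=2m-1,\\
\{\pm1,\pm2,\pm4,\ldots,\pm2^{m-1}\}\cup\{0\}&\text{if }a_i=2m.
\end{cases}$$
In both cases $|A_i|=a_i+1$ and $\pm1\in A_i$.
\end{definition}

\begin{proposition}\label{lines}
The grid $\Gamma_\ba$ can be covered by
$\frac12\{\prod_{i=0}^n(a_i+1)-\prod_{i=0}^n(a_i-1)\}$ lines through the origin.
\end{proposition}

\begin{proof}
Let $B$ be the set of points of $\Gamma_\ba$ with at least one coordinate equal
to $\pm1$. Its complement in $\Gamma_\ba$ is the subgrid
$\prod_i(A_i\setminus\{\pm1\})$, so
$$|B|=\prod_{i=0}^n(a_i+1)-\prod_{i=0}^n(a_i-1)~.$$
If $\bu\in\Gamma_\ba$ is nonzero and $2^k$ is the least absolute value of its
nonzero coordinates, then $2^{-k}\bu$ is still in $\Gamma_\ba$ and has a
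coordinate $\pm1$, that is, $2^{-k}\bu\in B$. Thus the lines spanned by the
points of $B$ cover $\Gamma_\ba$. Since $B=-B$ and $\mathbf 0\notin B$, the set
$B$ splits into $|B|/2$ pairs $\{\bu,-\bu\}$, and each pair spans one line.
\end{proof}

\subsection{Proof for the upper bound}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Apply Lemma \ref{grid_lemma} to $\Gamma_\ba$. As $L_{c\bu}^d=c^dL_\bu^d$ for all
$c\in\kk$, the terms coming from one line through the origin add up to a scalar
multiple of a single $d$-th power. By Proposition \ref{lines}, we are left with
a decomposition (\ref{waring}) of $\bX^\ba$ over $\kk$ of length at most
$\frac12\{\prod_{i=0}^n(a_i+1)-\prod_{i=0}^n(a_i-1)\}$.
\end{proof}

\subsection{Remarks and Computations}

\begin{remark}[Comparison with \cite{HM2}]\label{compare}
The identity of \cite{HM2} depends on a parameter $t$. For $t=2$, its linear
forms are, up to sign, the $L_\bu$ with $\mathbf 0\ne\bu\in\Gamma_\ba$. They are
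indexed there by triples, made of a set of vanishing coordinates, a vector of
signs and a vector of exponents. Each of the three needs its own cancellation
argument: an alternating sum over subsets, a lemma on sums of signs, and
auxiliary polynomials vanishing at chosen powers of $t$. A case analysis on
parities and zero exponents then puts these together. Condition
(\ref{weights}) replaces all of this, and it shows that the signs and the
geometric progressions matter only for the count. That count, a further sum over
subsets in \cite{HM2}, is replaced by taking the complement of a subgrid.
\end{remark}

\begin{remark}\label{extras}
The argument also recovers the additional information obtained in \cite{HM2}.
\begin{enumerate}
\item (Explicit coefficients) Comparing the coefficients of $x^{a_i}$ in the
Lagrange interpolation formula for $x^b$ on $A_i$, for $0\le b\le a_i$, shows
that the solution of (\ref{weights}) is
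\begin{equation}\label{lagrange}
w_i(v)=\prod_{v'\in A_i\setminus\{v\}}\frac1{v-v'}~.
\end{equation}
By (\ref{identity}), the line spanned by $\bu\in B$ therefore contributes
$\lambda_\bu L_\bu^d$ to $\bX^\ba$, where
\begin{equation}\label{lambda}
\lambda_\bu=\binom d\ba^{-1}\sum_{c\,:\;c\bu\in\Gamma_\ba}
c^d\,w_0(cu_0)\cdots w_n(cu_n)~.
\end{equation}
\item (Other ratios and other fields) The ratio $2$ may be replaced by any
nonzero $t\in\kk$ such that the elements $\pm t^k$, $0\le k<\max_i a_i/2$, are
pairwise distinct. In Proposition \ref{lines} one then divides $\bu$ by $t^k$,
where $k$ is the least exponent occurring in its nonzero coordinates. In
particular, every real $t\ne0,\pm1$ works. Once such a $t$ is given, the only
further condition on the field is that $\binom d\ba\ne0$ in $\kk$.
\end{enumerate}
\end{remark}

\begin{example}
For $\ba=(4,2)$ the grid is $\{0,\pm1,\pm2\}\times\{0,\pm1\}$, and its $15$
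points lie on $(15-3)/2=6$ lines. By (\ref{lagrange}), the values of $w_0$ at
$0,\pm1,\pm2$ are $\frac14,-\frac16,\frac1{24}$, and those of $w_1$ at $0,\pm1$
are $-1,\frac12$. Formula (\ref{lambda}) gives
$$360\,X^4Y^2=(2X+Y)^6+(2X-Y)^6-4(X+Y)^6-4(X-Y)^6-120X^6+6Y^6~.$$
\end{example}

\begin{example}
For $\ba=(3,3,3)$ the grid is $\{\pm1,\pm2\}^3$, and its $64$ points lie on
$(64-8)/2=28$ lines. Here $w_i(\pm1)=\mp\frac16$, $w_i(\pm2)=\pm\frac1{12}$ and
$\binom d\ba=1680$. Hence
$$\lambda_{(1,1,1)}=\frac2{1680}\Big(-\frac1{6^3}+\frac{2^9}{12^3}\Big)
=\frac1{2880}~,\qquad
\lambda_{(1,1,2)}=\frac1{362880}~,\qquad
\lambda_{(1,2,2)}=-\frac1{725760}~.$$
Permuting the coordinates of $\bu$ preserves $\lambda_\bu$, and negating one
coordinate changes its sign. This determines all $28$ coefficients. They agree
with the ones obtained in \cite{HM1} by solving a linear system in
\textsc{Macaulay2}.
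\end{example}

\end{document}
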